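\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\ind}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large On Degree Sums and Vertex-Disjoint Cycles of the Same Length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how many vertices a graph needs before a degree condition forces $k$
vertex-disjoint cycles of the same length. We show that there is an absolute
constant $n_0$ such that every graph of order $n\geq\max\{n_0,4k\}$ and minimum
degree at least $2k$ contains such cycles. This proves a conjecture attributed to
Verstra\"ete for all but finitely many graphs. More generally, for $k\geq 2$ and
each fixed $t$, it is enough that any $t$ independent vertices have degree sum at
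least $2kt-t+1$, provided that $n$ is large and $n\geq 4k+c(t)$. Here $c(t)$ is
given in terms of a Ramsey number, and $c(t)=0$ for $t\leq 3$. The degree sum
cannot be lowered, and neither can $c(t)$ when $t$ is not a multiple of $5$.
\end{abstract}

\section{Introduction}

Throughout, \emph{disjoint} means vertex-disjoint. By a theorem of Corr\'adi and
Hajnal~\cite{CH}, a graph $G$ with $|G|\geq 3k$ and $\delta(G)\geq 2k$ has $k$
disjoint cycles. We are concerned with two ways of strengthening this theorem.

The first weakens the hypothesis. Write $\sigma_t(G)$ for the least degree sum of
an independent set of $t$ vertices, with $\sigma_t(G)=\infty$ if there is no such
set. For $k\geq 2$, the condition $\sigma_t(G)\geq 2kt-t+1$ gives $k$ disjoint
cycles once $|G|$ is large enough in terms of $k$ and $t$. This is due to
Enomoto~\cite{En} and Wang~\cite{W1} for $t=2$, to Fujita et al.~\cite{FMTY} for
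$t=3$, to Gould, Hirohata and Keller~\cite{GHK} for $t=4$, and to Ma and
Yan~\cite{MY} in general.

The second asks that the cycles have the same length. Thomassen~\cite{T} found
such cycles in large graphs of minimum degree at least $3k+1$. The optimal degree
was reached in the next two theorems.

\begin{theorem}[Egawa \cite{Eg}]\label{egawa}
For $k\geq 3$, every graph of order at least $(17+o(1))k$ and minimum degree at
least $2k$ has $k$ disjoint cycles of the same length.
\end{theorem}

\begin{theorem}[Verstra\"ete \cite{V}]\label{verstraete}
For each $k\geq 2$ there is an $n_k$ such that every graph of order at least $n_k$
and minimum degree at least $2k$ has $k$ disjoint cycles of the same length.
\end{theorem}

The graph $K_{1,2k-1,2k-1}$ shows that order $4k-1$ is not enough for $k\geq 2$.
The following conjecture says that order $4k$ is.\footnote{We attribute it to
Verstra\"ete following our recollection of \cite{V} and of the survey \cite{CY}.
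Nothing below depends on the attribution.}

\begin{conj}\label{conj}
Every graph of order at least $4k$ and minimum degree at least $2k$ has $k$
disjoint cycles of the same length.
\end{conj}

For order exactly $4k$, this follows from the Erd\H{o}s--Faudree conjecture, which
was proved in 2010.

\begin{theorem}[Wang \cite{W2}]\label{wang}
Every graph of order $4k$ and minimum degree at least $2k$ has $k$ disjoint
$4$-cycles.
\end{theorem}

Between Theorems \ref{egawa} and \ref{wang}, the closest work is that of Bushaw,
Czygrinow and Yie~\cite{BCY}. For fixed $\alpha>0$, their theorem gives $k$
disjoint $4$-cycles in every large $2$-connected graph of order $n$ with
$\alpha n\leq\delta(G)=2k<n/2-1$, apart from one explicit family. Together, these
results cover much of the range of Conjecture \ref{conj} for large graphs. All of
them assume a minimum degree, and we know of no earlier sharp degree sum condition
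for cycles of the same length.

Let $r_b=r(C_4,K_b)$ be the least $r$ such that every graph of order $r$ has a
$4$-cycle or $b$ independent vertices. Thus $r_1=1$ and $r_2=4$. Put
\[
c(t)=\max\{\,t-3,\ r_{\lfloor t/5\rfloor+1}-1\,\}.
\]
Our main result, proved in Section 4, is as follows.

\begin{theorem}\label{main}
For each $t\geq 1$ there is an $n_0=n_0(t)$ with the following property. If
$k\geq 2$ and $G$ is a graph of order $n\geq\max\{n_0,\,4k+c(t)\}$ with
$\sigma_t(G)\geq 2kt-t+1$, then $G$ has $k$ disjoint cycles of the same length.
\end{theorem}

The constant $n_0$ does not depend on $k$, and $c(1)=c(2)=c(3)=0$. Hence Conjecture
\ref{conj}, which is trivial for $k=1$, holds for all but finitely many graphs. For
$k\geq 2$ this remains true under the weaker hypothesis $\sigma_2(G)\geq 4k-1$, or
even $\sigma_3(G)\geq 6k-2$.

\medskip
\noindent{\it Remark.}
The graph $K_{2k-1,n-2k+1}$ has no $k$ disjoint cycles, so the degree sum cannot be
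lowered. Two constructions concern the order.

For $t\geq 3$, join an independent set $B$ of order $2k-1$ completely to
$(k-1)K_2\cup(t-1)K_1$. (This modifies an example in \cite{BCY,CFKS}.) The graph
has order $4k+t-4$. Exactly $t-1$ vertices have degree $2k-1$ and the others have
degree at least $2k$, so $\sigma_t\geq 2kt-t+1$. Each triangle uses one of the
$k-1$ copies of $K_2$, and each longer cycle uses two vertices of $B$. So there are
no $k$ disjoint cycles of the same length.

Next let $t\geq 1$, $b=\lceil t/5\rceil$ and $r=r_b$, and let $k$ be large. Take a
graph $W$ of order $r-1$ with no $4$-cycle and no $b$ independent vertices. Let $F$
be the complete tripartite graph of order $4k-1$ with one part of order $k-r$ and
the other two as equal as possible. Since $b-1<t/5$, the disjoint union $F\cup W$
satisfies
\[
\sigma_t\geq (t-b+1)\bigl(5k/2-O(1)\bigr)\geq 2kt .
\]
It has fewer than $k$ disjoint triangles and fewer than $k$ disjoint $4$-cycles,
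and its order is $4k+r-2<5k$.

Consequently, if $5\nmid t$ or $c(t)=t-3$, then the bound $4k+c(t)$ is sharp for
all large $k$.

\medskip
Graphs are finite and simple. For $X\subseteq V(G)$, we write $\ind{X}$ for the
subgraph induced by $X$ and $e(X)$ for its number of edges. The number of edges
between disjoint sets $X$ and $Y$ is $e(X,Y)$. The set of neighbors of $v$ in $X$
is $N_X(v)$, and $\deg_X(v)=|N_X(v)|$. We often identify a subgraph with its vertex
set. A \emph{leaf} is a vertex of degree $1$. A \emph{$C_4$-factor} is a family of
disjoint $4$-cycles covering all vertices.

\section{Graphs with No Short Cycles}

Deleting a maximal family of short cycles leaves a graph of large girth. Here we
show that such a graph has many vertices of small degree, and that, when its
average degree is at most about $2$, these are isolated or lie close together. The
first lemma is immediate from the Moore bound for irregular graphs.

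\begin{lem}[Alon, Hoory, Linial \cite{AHL}]\label{moore}
A graph of order at most $n$ with no cycle of length at most $2m$ has average
degree at most $1+n^{1/m}$.
\end{lem}

\begin{lem}\label{paths}
Let $H$ be a graph of order $h$ with at most $1.01h$ edges and no cycle of length
less than $1000$. Then $H$ contains one of the following:
\begin{itemize}
\item[$(i)$] at least $h/100$ isolated vertices;
\item[$(ii)$] at least $h/500$ edge-disjoint paths of length at most $1000$, each
joining two leaves of $H$;
\item[$(iii)$] at least $h/500$ disjoint paths of order $4$, all of whose vertices
have degree $2$ in $H$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h_i$ be the number of vertices of degree $i$. First suppose $h_1\geq h/100$. A
component with exactly one leaf contains a cycle, so there are at most $h/1000$
such components. In a component with $\lambda\geq 2$ leaves, fix a spanning tree.
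Choose $\lfloor\lambda/2\rfloor\geq\lambda/3$ disjoint pairs of leaves of $H$ so
that the tree paths joining the pairs have least total length. If two of these
paths shared an edge, we could reduce the total by pairing their two ends on each
side of that edge. Hence we obtain at least $0.003h$ edge-disjoint paths in a
spanning forest of $H$. Fewer than $0.001h$ of them are longer than $1000$, so
$(ii)$ holds.

We may now assume $h_0,h_1<h/100$. Then
\[
\sum_{\deg_H(v)\geq 3}(\deg_H(v)-2)=2e(H)-2h+2h_0+h_1\leq 0.05h .
\]
So $h_2\geq 0.93h$, and the vertices of degree other than $2$ have degree sum at
most $0.16h$. The vertices of degree $2$ therefore induce a disjoint union of at
most $0.08h$ paths and at most $0.001h$ cycles. Cutting these into paths of order
$4$ wastes at most three vertices in each. This gives at least
$(0.93-0.243)h/4$ paths, and $(iii)$ holds.
\end{proof}

\section{Other Lemmas}

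We use the fact that a graph of order $n$ with no $4$-cycle has $O(n^{3/2})$
edges~\cite{KST}. We also need the degree form of Szemer\'edi's regularity lemma.
Recall that a pair $(X,Y)$ is \emph{$\varepsilon$-regular} if its edge density
differs by at most $\varepsilon$ from that of $(X',Y')$ whenever $X'\subseteq X$,
$Y'\subseteq Y$, $|X'|>\varepsilon|X|$ and $|Y'|>\varepsilon|Y|$.

\begin{lem}[see \cite{KS}]\label{reg}
For each $\varepsilon>0$ there is a $K$ such that, for every $\rho\in[0,1]$, every
graph $G$ of sufficiently large order $n$ has a vertex partition
$V_0,V_1,\ldots,V_q$ and a spanning subgraph $G'$ with the following properties:
\begin{itemize}
\item[$(i)$] $q\leq K$, $|V_0|\leq\varepsilon n$ and $|V_1|=\cdots=|V_q|$;
\item[$(ii)$] $\deg_{G'}(v)\geq\deg_G(v)-(\rho+\varepsilon)n$ for every vertex $v$;
\item[$(iii)$] in $G'$, the sets $V_1,\ldots,V_q$ are independent, and any two of
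them form an $\varepsilon$-regular pair of density $0$ or at least $\rho$.
\end{itemize}
\end{lem}

The sets $V_1,\ldots,V_q$ are the \emph{clusters}. The \emph{reduced graph} has the
clusters as vertices and the pairs of positive density in $G'$ as edges.

The last lemma is an approximate form of Dirac's theorem on disjoint
triangles~\cite{D} that allows some vertices of small degree.

\begin{lem}\label{triangles}
For each integer $s\geq 1$ and each $\eta>0$ there is a $C$ such that the following
holds. If $F$ has order $f$, and every independent set of $s$ vertices of $F$
contains a vertex of degree at least $d$, then $F$ has at least
$\min\{2d-f-\eta f,\,(f-C)/3\}$ disjoint triangles.
\end{lem}

\begin{proof}
Let $R$ be the Ramsey number $r(K_3,K_s)$, and put $C=4(R+1/\eta)$. Choose a
largest family $\mathcal T$ of disjoint triangles, and a matching $M$ in the
remaining graph $H$, so that $|M|$ is as large as possible. Write $m=|\mathcal T|$
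and $h=|H|=f-3m$. If the lemma fails, then
\[
h>C\qquad\text{and}\qquad 2d>4m+h+\eta f .
\]
Call a vertex of $H$ \emph{rich} if its degree in $F$ is at least $d$. As $H$ is
triangle-free, fewer than $R$ of its vertices are not rich.

Let $uv\in M$ have rich ends. Since $\deg_H(u)+\deg_H(v)\leq h$, these ends send
more than $4m+\eta f$ edges to $\mathcal T$. Thus more than $\eta f/2$ triangles
receive at least five of the edges, and each of these contains two common neighbors
of $u$ and $v$. No triangle does this for two edges of $M$, since it could then be
replaced by two triangles. So fewer than $1/\eta$ edges of $M$ have both ends rich,
and $|M|<C/4<h/4$.

A rich vertex not covered by $M$ has at most $2|M|$ neighbors in $H$, and so more
than $2m+\eta f/2$ neighbors in $\mathcal T$. It is therefore completely joined to
more than $\eta f/2$ triangles. If two such vertices $u,v$ were completely joined
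to the same triangle $xyz$, we could replace $xyz$ by $uxy$ and add $vz$ to $M$. So
there are fewer than $1/\eta$ such vertices. Now $h<2|M|+R+1/\eta<C$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $t$ for which the theorem fails. Then there is a sequence of counterexamples
$(G,k)$ with $n=|G|\to\infty$. Asymptotic notation refers to this sequence, and $n$
is always taken to be large. Note that $n\geq 4k$.

Call a vertex \emph{high} if its degree in $G$ is at least $2k$, and \emph{low}
otherwise. Averaging over subsets of order $t$ shows that
\begin{equation}\label{avg}
\sum_{v\in I}\deg_G(v)>(2k-1)|I|
\quad\text{for every independent set $I$ with $|I|\geq t$.}
\end{equation}
In particular, no $t$ low vertices are independent. By Ramsey's theorem,
\begin{equation}\label{low}
\text{every $K_4$-free induced subgraph of $G$ has $O(1)$ low vertices.}
\end{equation}

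After passing to a subsequence, we have one of three cases: $k$ is constant; both
$k$ and $n/k$ tend to infinity; or $n=O(k)$.

In the first two cases we remove short cycles and use the pigeonhole principle on
their lengths, as in the earlier work on this problem~\cite{Eg,T,V}. Put
$m=\lceil\log^2(n/k)\rceil$, and let $S_0$ be the vertex set of a maximal family of
disjoint cycles of length at most $2m$. Each length occurs fewer than $k$ times, so
$|S_0|\leq 4km^2=o(n)$. By Lemma \ref{moore},
\begin{equation}\label{sparse}
\text{every subgraph of $G-S_0$ has average degree at most }1+(1+o(1))k^{1/m}.
\end{equation}

\medskip
\noindent\textbf{Case 1.} $k$ is constant.

\smallskip
Call a number, or a set of that size, \emph{small} if it is at most
$(\log n)^{O(1)}$. Thus $S_0$ is small.

\begin{claim}\label{step}
For every small set $S\supseteq S_0$ there is a small set $S'\supseteq S$ with
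$e(G-S')\leq e(G-S)-n/1000$.
\end{claim}

\begin{proof}
By (\ref{sparse}), Lemma \ref{paths} applies to $H=G-S$. If $(i)$ holds, then by
(\ref{low}) there are $\Omega(n)$ vertices of $H$ with at least $2k$ neighbors in
$S$. The number of $2k$-subsets of $S$ is small, so $G$ contains $K_{2k,2k}$. This
gives $k$ disjoint $4$-cycles, a contradiction.

So we have a family $\mathcal P$ of paths as in $(ii)$ or $(iii)$. The
\emph{terminals} of a path are its two ends in $(ii)$ and all four of its vertices
in $(iii)$. No vertex is a terminal of two paths. Discard the $O(1)$ paths with a
low terminal; at least $n/1000$ paths remain. For each terminal $v$, fix a subset
of $N_S(v)$ of order $2k-1$ in $(ii)$ and of order $2k-2$ in $(iii)$. Orient each
path. Its \emph{type} consists of its length and the sequence of subsets fixed for
its terminals. The number of types is small.

Suppose that $2k$ disjoint paths of $\mathcal P$ have the same type. Take two
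terminal positions, with subsets $A$ and $B$, and consider the $2k$ subpaths
between these positions. If $|A\cap B|\geq k$, we can close $k$ of the subpaths
through distinct vertices of $A\cap B$. If $|A\cup B|\geq 2k$, then, since
$|A|,|B|\geq k$, there are $2k$ distinct vertices $a_1,\ldots,a_k\in A$ and
$b_1,\ldots,b_k\in B$. Each pair $a_i,b_i$ then forms a cycle with two of the
subpaths. Either way we get $k$ disjoint cycles of the same length. Hence
\[
|A\cap B|\leq k-1,\qquad |A\cup B|\leq 2k-1,\qquad |A|+|B|\leq 3k-2 .
\]
This is impossible in $(ii)$. In $(iii)$ it forces $k=2$ and $|A\cap B|=1$. The
four subsets of the type are then distinct, pairwise intersecting pairs, so they
are $\{x,a_1\},\ldots,\{x,a_4\}$ for some $x$ and distinct $a_1,\ldots,a_4$. Two of
our paths, $u_1u_2u_3u_4$ and $v_1v_2v_3v_4$, now give the disjoint $6$-cycles
\[
a_1u_1u_2a_2v_2v_1a_1\qquad\text{and}\qquad a_3u_3u_4a_4v_4v_3a_3,
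\]
a contradiction.

It follows that a maximal family of disjoint paths in $\mathcal P$ has a small
vertex set $Y$. Every path of $\mathcal P$ has an edge incident with $Y$, and the
paths are edge-disjoint. So $S'=S\cup Y$ is as required.
\end{proof}

By (\ref{sparse}), $e(G-S_0)\leq 2n$. Applying Claim \ref{step} $2001$ times gives
a contradiction.

\medskip
\noindent\textbf{Case 2.} $k\to\infty$ and $n/k\to\infty$.

\smallskip
Let $H=G-S_0$. By (\ref{low}) and (\ref{sparse}), $e(H,S_0)\geq(2-o(1))kn$. Take a
maximal family of disjoint pairs in $S_0$, each having at least $2k$ common
neighbors in $H$, and let $T$ be its union. Any $k$ such pairs extend greedily to
$k$ disjoint $4$-cycles, so $|T|\leq 2k-2$. By maximality,
\[
\sum_{v\in H}\binom{\deg_{S_0-T}(v)}{2}\leq 2k\binom{|S_0|}{2}\leq 16k^3m^4=o(k^2n).
\]
By convexity, $e(H,S_0-T)=o(kn)$, and so $e(H,T)\geq(2-o(1))kn$. Thus
$|T|=2k-o(k)$, and only $o(kn)$ pairs between $H$ and $T$ are non-adjacent.

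Let $B$ be the set of vertices of $T$ with at least $0.9n$ neighbors in $H$. Then
$|B|=2k-d$, where $0<d=o(k)$. Let $A$ be the set of high vertices of $H$ with at
least $1.5k$ neighbors in $B$. Then $|A|=n-o(n)$, and any two vertices of $A$ have
at least $k$ common neighbors in $B$. A matching of size $k$ in $\ind{A}$ would
extend to $k$ disjoint triangles. Hence $A$ contains an independent set $I$ of
order $n-o(n)$.

Let $X=V(G)-(I\cup B)$. Then $|X|=o(n)$, and every vertex of $I$ has at least $d$
neighbors in $X$. We can find $d$ disjoint paths of order $3$ with centers in $X$
and ends in $I$. Indeed, while fewer than $d$ have been chosen, every unused vertex
of $I$ has an unused neighbor in $X$, and two of them share such a neighbor because
$|I|-2d>|X|$.

Close these paths into $4$-cycles through $d$ distinct vertices of $B$. Split the
other $2k-2d$ vertices of $B$ into pairs. Each pair has at least $0.8n>4k$ common
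neighbors in $H$, so the pairs extend greedily to $k-d$ further $4$-cycles. We have
$k$ disjoint $4$-cycles, a contradiction.

\medskip
\noindent\textbf{Case 3.} $n=O(k)$.

\smallskip
Call a subsequence \emph{extremal} if along it $V(G)$ has a partition $(A,B)$ with
$|B|\leq 2k+o(k)$ and $e(A)=o(k^2)$.

\begin{claim}\label{extremal}
No subsequence is extremal.
\end{claim}

\begin{proof}
Suppose otherwise, and pass to that subsequence. We have $|A|\geq 2k-o(k)$. There
is a set $A^*\subseteq A$, omitting only $o(k)$ vertices, whose members have $o(k)$
neighbors in $A$ and hence degree at most $2k+o(k)$. Any $\Omega(k)$ vertices of
$A^*$ include $t$ independent ones, so all but $o(k)$ vertices of $A^*$ are high.
It follows that $|B|=2k+o(k)$ and that only $o(k^2)$ pairs between $A$ and $B$ are
non-adjacent.

Also $\delta(G)\geq 1.9k$. A vertex of smaller degree would have $\Omega(k)$
non-neighbors in $A^*$. With $t-1$ of them it would form an independent set of
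degree sum at most $2kt-0.1k+o(k)$, contrary to (\ref{avg}).

Only $o(k)$ vertices have fewer than $0.9k$ neighbors in the opposite class. Move
all of them to the opposite class, and rename the classes so that $|B|\leq|A|$. We
no longer assume that $e(A)$ is small. We still have $|B|=2k+o(k)$ and only
$o(k^2)$ non-adjacent pairs between the classes. In addition, every vertex now has
at least $0.8k$ neighbors in the opposite class. We need the following fact.

\begin{itemize}
\item[$(*)$] Suppose that $A'\subseteq A$ and $B'\subseteq B$ each omit $o(k)$
vertices, and that $|A'|,|B'|\geq 2q$ for an integer $q=k-o(k)$. Then
$\ind{A'\cup B'}$ has $q$ disjoint $4$-cycles.
\end{itemize}

To see this, call a vertex \emph{typical} if it has at most $k/100$ non-neighbors
in the opposite class. All but $o(k)$ vertices are typical. For each atypical
vertex of $A'\cup B'$ in turn, choose two typical neighbors in the opposite class,
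and then a typical common neighbor of these in its own class, all unused and in
$A'\cup B'$. This gives $q_0=o(k)$ disjoint $4$-cycles. From the remaining vertices
of each of $A'$ and $B'$, choose $q-q_0$ disjoint pairs. Each pair is completely
joined to all but at most $k/50$ pairs on the other side. By Hall's theorem, the
pairs can be matched to form $q-q_0$ further $4$-cycles. This proves $(*)$.

By $(*)$ with $q=k$, we have $|B|=2k-d$ with $1\leq d=o(k)$, and so
$|A|\geq 2k+d$. Put
\[
A_0=\{v\in A:\deg_B(v)\geq 1.5k\},\qquad Z=\{v\in A:\deg_A(v)\geq k/10\}.
\]
Then $|A-A_0|=o(k)$, and $A-Z\subseteq A_0$ because $\delta(G)\geq 1.9k$. Any two
vertices of $A_0$ have at least $k$ common neighbors in $B$.

A \emph{cherry} is a path of order $3$ in $\ind{A}$ with both ends in $A_0$. There
are no $d$ disjoint cherries. Otherwise we could close them into $4$-cycles through
$d$ vertices of $B$, and apply $(*)$ with $q=k-d$ to the unused vertices.

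A vertex of $Z$ is the center of a cherry avoiding any prescribed set of $O(d)$
other vertices. Hence $b=d-|Z|\geq 1$, and $\ind{A-Z}$ has no $b$ disjoint paths of
order $3$. Let $P$ be the vertex set of a maximal family of disjoint such paths, so
that $|P|\leq 3(b-1)$. The set $A_1=A-(Z\cup P)$ has order at least $2k-o(k)$ and
induces a graph of maximum degree at most $1$. So it has at most $2(t-1)$ low
vertices. Each of its high vertices has at least $2k-|B|-|Z|-1=b-1$ neighbors in
$P$. Therefore
\[
(b-1)(2k-o(k))\leq e(A_1,P)\leq 3(b-1)k/10,
\]
which forces $b=1$.

Thus $P=\emptyset$, $|B\cup Z|=2k-1$ and $|A_1|=n-2k+1\geq 2k+t-2$, where we use
$c(t)\geq t-3$. The isolated vertices of $\ind{A_1}$ are low, so there are at most
$t-1$ of them. The edges of $\ind{A_1}$ form a matching covering at least $2k-1$
vertices, so there are at least $k$ of these edges. As $A_1\subseteq A_0$, any $k$
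of them extend to disjoint triangles through $B$, a contradiction.
\end{proof}

For the next claim we count the edges from vertices of small degree in the
remainder to an optimal family of cycles. This way of using a degree sum condition
appears, for example, in \cite{EGH,GHK}.

\begin{claim}\label{cover}
If $M\subseteq V(G)$ and $|M|=o(k)$, then a largest family $\mathcal Q$ of disjoint
$4$-cycles in $G-M$ covers all but $O(1)$ vertices of $G-M$.
\end{claim}

\begin{proof}
Let $H$ be the subgraph induced by the uncovered vertices of $G-M$, and suppose
that $|H|\to\infty$ along a subsequence. Since $H$ has no $4$-cycle, at least half
of its vertices have degree $O(\sqrt n)$ in $H$. By (\ref{low}), we can choose a
set $Y$ of $y$ high vertices among these, where $y\to\infty$ and
$y\leq\log\log k$. Then $Y$ sends at least $(2-o(1))ky$ edges to $\mathcal Q$.

Call a vertex of $\mathcal Q$ \emph{heavy} if it has at least $\sqrt y$ neighbors
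in $Y$. Suppose that one cycle has heavy vertices $u_1,u_2,u_3$ and another has
heavy vertices $v_1,v_2,v_3$, with $N_Y(u_i)=N_Y(v_i)$ for each $i$. Then the pairs
$u_i,v_i$ extend through $Y$ to three disjoint $4$-cycles, contrary to the choice
of $\mathcal Q$. So at most $8^y=o(k)$ cycles have three or more heavy vertices.
Each other cycle receives at most $2y+2\sqrt y$ edges from $Y$.

Call a cycle \emph{good} if it has at most two heavy vertices and receives at least
$1.9y$ edges from $Y$. Since $|\mathcal Q|<k$, the counts above show that there are
$k-o(k)$ good cycles. A good cycle has exactly two heavy vertices, and they have at
least $0.8y$ common neighbors in $Y$.

Let $A$ consist of $H-Y$ and the non-heavy vertices of the good cycles. Then
$|V(G)-A|\leq 2k+o(k)$. Suppose that $\ind{A}$ has a $4$-cycle $C$. At most four
cycles of $\mathcal Q$ meet $C$, and they are good. Replace each by a $4$-cycle on
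its two heavy vertices and two new vertices of $Y$, and add $C$. This enlarges
$\mathcal Q$, which is impossible. Hence $e(A)=O(n^{3/2})$, contrary to Claim
\ref{extremal}.
\end{proof}

Claim \ref{cover} with $M=\emptyset$ gives $n=4k+O(1)$. By Claim \ref{extremal},
there is then a constant $\gamma>0$ such that
\begin{equation}\label{dense}
e(X)\geq\gamma n^2\quad\text{whenever}\quad |X|\geq(1/2-\gamma)n .
\end{equation}
It remains to bring the number of uncovered vertices down to $c(t)+3$. Put
\[
j=\lfloor t/5\rfloor,\qquad \tau=5j+4\geq t,\qquad s=\tau-(j+1)=4j+3 .
\]
Choose constants $\theta,\rho,\varepsilon>0$ in this order, each sufficiently small
in terms of $t$, $\gamma$ and the preceding ones. The constants implicit in
$O(\theta n)$ below depend only on $t$.

Apply Lemma \ref{reg}, and let $w$ be the order of a cluster. A \emph{region} is
the union of the clusters in a component of the reduced graph. Then
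\begin{equation}\label{out}
\text{each vertex of a region has at most $3\rho n$ neighbors outside that region.}
\end{equation}

Fewer than $\tau$ regions have order at least $\theta^{2\tau}n$. Otherwise, by
(\ref{out}), we could greedily choose independent vertices from $\tau$ different
regions. Their degree sum would be at most $n+3\tau\rho n$, contrary to
(\ref{avg}). So for some $1\leq i\leq\tau$, no region has order in
$[\theta^{2i}n,\theta^{2i-2}n)$. Put $\beta=\theta^{2i-1}\leq\theta$.

Let $D_1,\ldots,D_p$ be the regions of order at least $\beta n/\theta$, with $D_1$
largest. Every other region has order less than $\theta\beta n$, so its vertices
have degree at most $2\theta\beta n$ and are low. As no $t$ low vertices are
independent, there are at most $t(2\theta\beta n+1)$ such vertices in all. Hence
$1\leq p<\tau$, and
\begin{equation}\label{most}
D_1\cup\cdots\cup D_p\ \text{omits at most $\beta n/2$ vertices of $G$.}
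\end{equation}

\begin{claim}\label{odd}
The components of the reduced graph corresponding to $D_1,\ldots,D_p$ are not
bipartite.
\end{claim}

\begin{proof}
Suppose that a bipartition splits $D_i$ into sets $X$ and $X'$ with $|X|\geq|X'|$.
Each vertex of $X$ has at most $3\rho n$ neighbors outside $X'$. Since
$|X|\geq\beta n/(2\theta)$, the set $X$ contains $t$ independent vertices, and
hence a high vertex. Thus $|X|\geq|X'|\geq 2k-3\rho n$. But $e(X)\leq 3\rho n^2$,
contrary to (\ref{dense}).
\end{proof}

Let $W$ be the set of vertices of degree less than $\beta n$, and let $a\geq 0$ be
the independence number of $\ind{W}$.

\begin{claim}\label{few}
We have $a+p\leq j+1$.
\end{claim}

\begin{proof}
Suppose $a+(p-1)\geq j+1$. Take $\min\{a,j+1\}$ independent vertices of $W$. Extend
them to an independent set $J$ of order $j+1$ by adding at most one vertex from
each of $D_2,\ldots,D_p$. This can be done greedily, since at each step at most
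$\tau(\beta n+1)<\beta n/\theta$ vertices of the next region are forbidden.

Put $x=|D_2|+\cdots+|D_p|$. By (\ref{out}), the degree sum of $J$ is at most
$x+\tau\beta n$. Obtain $F$ from $\ind{D_1}$ by deleting the vertices of $J$ and
their neighbors. By (\ref{out}) and (\ref{most}), $F$ has order
$f=n-x-O(\theta n)$, and each of its vertices has $O(\theta n)$ neighbors outside
$F$.

Any $s$ independent vertices of $F$ form with $J$ an independent set of order
$\tau$. By (\ref{avg}), one of them has degree in $F$ at least
\[
d=\frac{\tau n/2-x}{s}-O(\theta n).
\]
By Lemma \ref{triangles} with $\eta=\theta$, the graph $F$ has at least
$\min\{2d-f,f/3\}-O(\theta n)$ disjoint triangles.

For $i\geq 2$ we have $|D_i|\leq n/2$. So each high vertex of $D_i$ has at least
$2k-3\rho n\geq 2|D_i|/3$ neighbors in $D_i$. Lemma \ref{triangles}, with $t$ in
place of $s$, gives at least $|D_i|/3-O(\theta n)$ disjoint triangles in
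$\ind{D_i}$.

Altogether, the number of disjoint triangles in $G$ is at least
\[
\min\Bigl\{\Bigl(\frac{\tau}{s}-1\Bigr)n+\Bigl(\frac43-\frac2s\Bigr)x,\
\frac n3\Bigr\}-O(\theta n).
\]
Here $s\geq 3$ and $\tau/s-1=1/4+1/(4s)$. As $\theta$ is small, this number exceeds
$n/4\geq k$, a contradiction.
\end{proof}

We finish with the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}, using chains of exchanges as in Lo and
Markstr\"om~\cite{LM}. By (\ref{most}), each vertex $v\notin W$ has at least
$\beta w/2$ neighbors in some cluster $X(v)\subseteq D_1\cup\cdots\cup D_p$. Fix
one such cluster for each $v$. A set $S$ of four vertices outside $W$ is
\emph{admissible} if the clusters $X(v)$, $v\in S$, lie in one region. Put
$\ell=2K$ and $L=16\ell$. An \emph{absorber} for $S$ is a sequence of $L$ distinct
vertices outside $S$, with underlying set $T$, such that both $\ind{T}$ and
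$\ind{T\cup S}$ have $C_4$-factors.

\begin{claim}\label{absorb}
There is a constant $\xi>0$ such that every admissible set has at least $\xi n^L$
absorbers.
\end{claim}

\begin{proof}
Let $S=\{v_1,v_2,v_3,v_4\}$ be admissible, and fix an edge $YY'$ of the
corresponding component of the reduced graph. By Claim \ref{odd}, any two clusters
of this component are joined by an odd walk of length at most $3K$, and hence by a
walk of length exactly $2\ell-1$. For each $i$, choose a walk
$X_{i,1},\ldots,X_{i,2\ell}$ that starts at $X(v_i)$ and ends at $Y$ if $i$ is odd
and at $Y'$ if $i$ is even.

We seek disjoint pairs $T_{i,h}\subseteq X_{i,h}-S$, for $1\leq i\leq 4$ and
$1\leq h\leq 2\ell$, such that
\begin{itemize}
\item $T_{i,1}\subseteq N_G(v_i)$;
\item $T_{i,h}$ is completely joined to $T_{i,h+1}$ for $h<2\ell$;
\item $T_{i,2\ell}$ is completely joined to $T_{i+1,2\ell}$, with $i$ taken modulo
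$4$.
\end{itemize}
The union $T$ of such pairs gives an absorber. Indeed, the sets
$T_{i,2h-1}\cup T_{i,2h}$ carry a $C_4$-factor of $\ind{T}$. Now write
$T_{i,2h}=\{u_{i,h},z_{i,h}\}$ and $z_{i,0}=v_i$. The sets
\[
T_{i,2h-1}\cup\{z_{i,h-1},u_{i,h}\}\quad(1\leq i\leq 4,\ 1\leq h\leq\ell)
\qquad\text{and}\qquad\{z_{1,\ell},z_{2,\ell},z_{3,\ell},z_{4,\ell}\}
\]
carry a $C_4$-factor of $\ind{T\cup S}$.

We choose the $L$ vertices one at a time. Each has at most six required neighbors
among the others. For every vertex still to be chosen, keep the set of candidates
in its cluster that satisfy the adjacencies required so far. Initially each
candidate set has order at least $\beta w/2$. We require each choice to preserve at
least a fraction $\rho/2$ of every candidate set that it affects. Then all
candidate sets keep order at least $\lambda w$, where
$\lambda=(\theta^{2\tau}/2)(\rho/2)^6>24\varepsilon$. By regularity, the
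requirement excludes at most $6\varepsilon w$ candidates at each step, and at most
$L+4$ more are already used or lie in $S$. So there are at least
$\lambda w/2\geq\lambda n/(4K)$ choices at each step, and we may take
$\xi=(\lambda/(4K))^L$.
\end{proof}

Choose $\lceil n^{1/3}\rceil$ sequences from $V(G)^L$ independently and uniformly
at random. With probability $1-O(n^{-1/3})$, all their entries are distinct. By
Claim \ref{absorb}, Chernoff's inequality and a union bound, with probability
$1-o(1)$ every admissible set has at least $\xi n^{1/3}/2$ absorbers among them.
Fix an outcome with both properties. Keep only the sequences that are absorbers for
some admissible set, and let $M$ be the set of their entries. Then $|M|=o(k)$.

By Claim \ref{cover}, a largest family of disjoint $4$-cycles in $G-M$ leaves a set
$H$ of $O(1)$ vertices of $G-M$ uncovered, and $\ind{H}$ has no $4$-cycle. Take a
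maximal family of disjoint admissible subsets of $H$, and assign distinct kept
absorbers to its members. Cover each member together with its absorber by disjoint
$4$-cycles, and use a $C_4$-factor of each remaining kept sequence. We obtain
disjoint $4$-cycles covering all of $G$ except a set $U\subseteq H$ with no
admissible subset.

Now $|U-W|\leq 3p$. Also $|U\cap W|\leq r_{a+1}-1$, since $\ind{U\cap W}$ has no
$4$-cycle and no $a+1$ independent vertices. Adding a disjoint triangle to a graph
creates no $4$-cycle and raises the independence number by one, so
$r_{b+1}\geq r_b+3$ for all $b$. By Claim \ref{few},
\[
|U|\leq r_{a+1}+3(p-1)+2\leq r_{a+p}+2\leq r_{j+1}+2\leq c(t)+3 .
\]
Our $4$-cycles therefore cover at least $4k-3$ vertices, so there are at least $k$
of them. This contradiction ends Case 3 and proves Theorem \ref{main}. \qed

\section{Conclusion}

Case 3 uses only the absence of $k$ disjoint triangles and of $k$ disjoint
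$4$-cycles. Hence, if $C$ and $t$ are fixed, $k$ is large and $n\leq Ck$, the
common length in Theorem \ref{main} can be taken to be $3$ or $4$. The assumption
$k\geq 2$ is needed when $t\geq 3$, since a long path satisfies the degree sum
condition for $k=1$.

Two questions remain. First, our proof gives no explicit value of $n_0$, and it
leaves Conjecture \ref{conj} open for the finitely many graphs of order less than
$n_0(1)$. Second, when $5$ divides $t$, Theorem \ref{main} and the Remark place the
best additive constant between $\max\{t-3,r_{t/5}-1\}$ and
$\max\{t-3,r_{t/5+1}-1\}$. We have not determined it when these two numbers differ.

\end{document}
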